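\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\AJ}{AJ}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Curves of higher genus with fixed complex structure]{Counting curves of higher genus with fixed complex structure: a tropical formula and an obstruction}
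\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plane elliptic curves with fixed $j$-invariant can be counted using rational tropical curves in which one vertex carries an additional polynomial factor. We study the same question for a fixed general curve of arbitrary genus $g$ on a toric surface. For curves invariant under a non-cyclic subgroup of the torus of order greater than $4$, we prove a formula of this kind in every genus $g\geq2$ and for all contact orders.

For curves without symmetry, we prove that there is no piecewise quasi-polynomial formula in any genus $g\geq 3$. For $2g$ linearly general contact orders we evaluate the count off an explicit resultant hypersurface, and we show that it drops exactly on this hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

It is a classical problem to count the curves on a surface which pass through given points and whose normalization is a given general curve. For the projective plane it was solved in genus $1$ by R.\ Pandharipande \cite{Pan97} and E.\ Ionel \cite{Io98}. A.\ Zinger solved it in genus $2$ and $3$ \cite{Zi03,Zi05}, after work of S.\ Katz, Z.\ Qin and Y.\ Ruan \cite{KQR98}. The known formulas concern small genus and quickly become complicated (see the introduction of \cite{CDM26}).

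In genus $1$ there is a simple tropical answer. M.\ Kerber and H.\ Markwig \cite{KM09} showed that the number of plane elliptic curves of degree $d$ with fixed general $j$-invariant through $3d-1$ points equals
\begin{equation}\label{eq-km}
\sum_\Gamma \mult(\Gamma)\sum_V \frac{\mult(V)^2-1}{2}.
\end{equation}
Here $\Gamma$ runs over the rational tropical curves through the points, $V$ runs over their vertices, and the multiplicities are those of G.\ Mikhalkin \cite{Mi05}. Correspondence theorems in genus $1$ were later given by Y.\ Len and D.\ Ranganathan \cite{LR18} and by A.\ Cela and S.\ Koyama \cite{CK26a,CK26b}. The higher genus problem is proposed in \cite{LR18} as a natural next step for tropical methods.

In this paper we prove two results on this problem, both for arbitrarily large genus. Both involve the polynomial
\[
\omega(w_1,\ldots,w_{2g})=g!\sum\prod_{\{i,j\}}\det(w_i,w_j)^2,\qquad w_i\in\ZZ^2,
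\]
where the sum goes over all partitions of $\{1,\ldots,2g\}$ into pairs $\{i,j\}$.

The first result is a correspondence theorem for curves with symmetry. Let $G$ be a finite subgroup of $(\CC^*)^2$ which is not cyclic and has more than $4$ elements. Fix a general curve with a free $G$-action whose quotient has genus $g\geq 2$. We show that its equivariant maps to a toric surface, with arbitrary contact orders, are counted by \emph{rational} tropical curves with one vertex of valence $2g$, weighted by $\omega$. The same formula holds for toric varieties of any dimension, provided that $G$ avoids finitely many subgroups of the torus (see theorem \ref{thm-sym}).

The second and main result concerns curves without symmetry. In view of \eqref{eq-km} one expects that it suffices to subtract a constant from $\omega$. We test this on the numbers which would serve as vertex multiplicities. These count curves through two points which meet the toric boundary in $2g$ points, with contact orders $\Delta=(v_1,\ldots,v_{2g})$. For $g\geq3$ and linearly general $\Delta$ (see definition \ref{def-degree}), we prove that their number satisfies
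\begin{equation}\label{eq-main}
E(\Delta)\leq 2\Area(\Delta)\cdot\Big(\omega(\Delta)-g!\,(g-1)!\,(g-1)(2g^2+g+1)\Big).
\end{equation}
Equality holds \emph{if and only if} the system
\[
\sum_i z_i^jv_i=0\quad(1\leq j\leq g-1),\qquad \det\Big(\sum_i z_i^gv_i,\ \sum_i z_i^{g+1}v_i\Big)=0
\]
has no complex solution other than $z_1=\cdots=z_{2g}$ (see theorem \ref{thm-main}). So the count detects the vanishing of a resultant. We deduce that it is not a piecewise quasi-polynomial function of $\Delta$ in any genus $g\geq 3$, even for curves transverse to the boundary (see theorem \ref{thm-nogo}). In this sense, formula \eqref{eq-km} has no extension to all toric surfaces in genus $g\geq3$. We do not compute the size of the drop in \eqref{eq-main}, and we give no formula for curves without symmetry of other degrees.

Several of our tools are taken from elsewhere. Sorting curves by their monodromy with respect to an isogeny of tori appears in the work of L.\ Lang and I.\ Tyomkin on Severi varieties \cite{LT20}, and in the correlated invariants of T.\ Blomme, F.\ Carocci and A.\ Urundolil Kumaran \cite{BCK26}. We compute the degree of an evaluation map at the deepest boundary strata, following B.\ Sturmfels and J.\ Tevelev \cite{ST08} and A.\ Gross \cite{Gr14}. Our dimension estimate is the argument of E.\ Arbarello and M.\ Cornalba \cite{AC81}; the closest statement is the Brill--Noether theorem for toric surfaces of A.\ Cela and C.\ Lian \cite{CL25}. Weierstrass points and higher cusps already enter the genus $3$ computations of P.\ Aluffi and C.\ Faber \cite{AF93} and of \cite{Zi05}.

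In section 2 we set up the algebraic and the tropical problem. In section 3 we define multiplicities and compare the two counts under a transversality assumption. In section 4 we verify this assumption for curves with symmetry. Section 5 contains the proof of \eqref{eq-main}, and in section 6 we construct degrees for which the inequality is strict.

\section{Curves with fixed complex structure and rooted tropical curves}

We work over $\CC$. Let $N=\ZZ^r$ with $r\geq 2$, let $M$ be the dual lattice, and let $T=\Hom(M,\CC^*)$. Throughout, $C$ is a smooth projective curve of genus $g\geq2$, with Jacobian $J$ and canonical bundle $K$. We write $\Conf_k(C)\subset C^k$ for the set of tuples of distinct points.

\begin{definition}\label{def-degree}
A \emph{degree} is a tuple $\Delta=(v_1,\ldots,v_m)$ of nonzero vectors in $N$ with sum $0$. It is \emph{primitive} if all $v_i$ are primitive. For $I\subset\{1,\ldots,m\}$ we write $v_I=\sum_{i\in I}v_i$. A \emph{coarsening} of $\Delta$ is a tuple $(v_{I_1},\ldots,v_{I_k})$, where $I_1,\ldots,I_k$ is a partition of $\{1,\ldots,m\}$ into nonempty sets.

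Let $r=2$ and $m\geq3$. We call $\Delta$ \emph{linearly general} if $\det(v_I,v_{I'})\neq0$ whenever $I$ and $I'$ are nonempty and disjoint and $I\cup I'\neq\{1,\ldots,m\}$. By $\Area(\Delta)$ we denote the area of the convex polygon with edge vectors $v_i$.
\end{definition}

Let $G\subset T$ be a finite subgroup, possibly trivial, and let $\pi:\tilde C\to C$ be a connected \'etale $G$-cover. Put $T'=T/G$. Its lattice of cocharacters $N'$ contains $N$ with index $|G|$. We assume that $m\geq rg$ and that
\begin{equation}\label{eq-n}
(r-1)\,n=m-rg+r
\end{equation}
for an integer $n$. For surfaces this just means $n=m-2g+2$.

\begin{definition}
A \emph{map of degree $\Delta$} consists of a point $x\in\Conf_m(C)$ and a $G$-equivariant morphism
\[
f:\tilde C\setminus\pi^{-1}\{x_1,\ldots,x_m\}\to T
\]
such that $\chi\circ f$ has order $\langle\chi,v_i\rangle$ at the points over $x_i$, for all $\chi\in M$ and all $i$. We identify two maps if they induce the same morphism $\bar f:C\setminus\{x_1,\ldots,x_m\}\to T'$.

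For general $P_1,\ldots,P_n\in T'$, we denote by $E(\Delta,\pi)$ the number of tuples $(x,\bar f,p_1,\ldots,p_n)$ in which $(x,f)$ is a map of degree $\Delta$ and $\bar f(p_j)=P_j$ for all $j$. If $G$ is trivial and $C$ is general, we write $E(\Delta)$.
\end{definition}

The vectors $v_i$ are the contact orders with the boundary of a suitable toric compactification of $T$. Primitive degrees correspond to transverse contact. When we call $C$ or $\pi$ \emph{general}, we mean that it lies outside a nowhere dense closed subset of its moduli space, which may depend on $\Delta$ and $G$.

For $w_1,\ldots,w_k\in N$ with sum $0$ we have the Abel--Jacobi map
\[
\AJ_w:C^k\to\Hom(M,J)\cong J^r,\qquad x\mapsto\Big(\chi\mapsto\mathcal O_C\big(\textstyle\sum_i\langle\chi,w_i\rangle x_i\big)\Big).
\]
The cover defines a torsion point $\xi\in\Hom(M,J)$. Namely, $\xi(\chi)$ is the summand of $\pi_*\mathcal O_{\tilde C}$ consisting of the functions which transform under $G$ by the character $\chi$. As $\tilde C$ is connected, $\xi(\chi)=0$ if and only if $\chi$ is trivial on $G$.

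\begin{lemma}\label{lem-abel}
A point $x\in\Conf_m(C)$ underlies a map of degree $\Delta$ if and only if $\AJ_\Delta(x)=\xi$. In this case $T'$ acts simply transitively on the possible morphisms $\bar f$.
\end{lemma}
\begin{proof}
The function $\chi\circ f$ is a rational section of $\xi(\chi)$ with divisor $\sum\langle\chi,v_i\rangle x_i$. Such a section exists if and only if this divisor has class $\xi(\chi)$, and it is then unique up to a scalar. Apply this to a basis of $M$.
\end{proof}

Let us now come to the tropical side. We use parametrized rational tropical curves as in \cite{GM08,KM09}, with one distinguished vertex which stands for $C$.

\begin{definition}\label{def-type}
A \emph{type} is a tree with a distinguished vertex, the \emph{root}, and with $m+n$ ends labelled $x_1,\ldots,x_m,p_1,\ldots,p_n$. All vertices other than the root have valence at least $3$. We identify an edge with the set $I$ of ends lying behind it as seen from the root. Its \emph{direction} is $v_I=\sum_{x_i\in I}v_i$. A \emph{rooted tropical curve} is a type together with lengths $l_I>0$ of the bounded edges and a position of the root in $\RR^r$.

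We call a type \emph{maximal} if the root has valence $rg$ and all other vertices have valence $3$.
\end{definition}

Up to translation, the positions of $p_1,\ldots,p_n$ are given by the linear map
\[
\ev\big((l_I)_I\big)=\sum_I l_Iu_I\in (N^n/N)\otimes\RR .
\]
Here $u_I\in N^n/N$ has $j$-th entry $v_I$ if $p_j\in I$, and $0$ otherwise. A configuration of $n$ points in $\RR^r$ is \emph{in general position} if its class lies in no proper subspace spanned by vectors $u_I$.

\begin{remark}\label{rem-edges}
A type whose root has valence $k$ has at most $m+n-k$ bounded edges, with equality if and only if all other vertices have valence $3$. By \eqref{eq-n} we have $m+n-rg=r(n-1)$, which is the rank of $N^n/N$. So $\ev$ is given by a square matrix for maximal types. All other types with $k\geq rg$ have fewer than $r(n-1)$ bounded edges.
\end{remark}

\section{The multiplicity of a rooted tropical curve}

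\begin{definition}
For $w_1,\ldots,w_{rg}\in N$ we put
\[
\omega(w_1,\ldots,w_{rg})=\sum_{(I_1,\ldots,I_g)}\ \prod_{s=1}^g\det\big((w_i)_{i\in I_s}\big)^2,
\]
where the sum goes over all ordered partitions of $\{1,\ldots,rg\}$ into $g$ sets of size $r$. The \emph{multiplicity} of a rooted tropical curve of maximal type is $\omega(w)\cdot|\det\ev|$, where $w$ is the tuple of directions at the root. We denote by $E_{\trop}(\Delta)$ the number of such curves through $n$ points in general position, counted with multiplicity.
\end{definition}

For $g=1$ and $r=2$, the analogous weight of a $3$-valent vertex is the term $\mult(V)^2$ in \eqref{eq-km}.

\begin{lemma}\label{lem-degaj}
If $w_1+\cdots+w_{rg}=0$, then $\AJ_w:C^{rg}\to J^r$ has degree $\omega(w)$.
\end{lemma}
\begin{proof}
Let $\alpha_s,\beta_s$ $(1\leq s\leq g)$ be a symplectic basis of $H^1(C,\ZZ)=H^1(J,\ZZ)$. Write $\alpha_{s,i},\beta_{s,i}$ for the pull-backs from the $i$-th factor of $C^{rg}$, and $w_i^a$ for the coordinates of $w_i$. The class of a point of $J^r$ pulls back to the product over $s$ of
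\begin{multline*}
\prod_{a=1}^r\Big(\sum_i w_i^a\alpha_{s,i}\Big)\Big(\sum_i w_i^a\beta_{s,i}\Big)\\
=(-1)^{\binom r2}\sum_{|I|=|I'|=r}\det\big((w_i)_{i\in I}\big)\det\big((w_i)_{i\in I'}\big)\prod_{i\in I}\alpha_{s,i}\prod_{i\in I'}\beta_{s,i}.
\end{multline*}
A monomial has nonzero integral only if each factor $C$ receives $\alpha_s\beta_s$ for exactly one $s$. Hence $I=I'$ for every $s$, and these $g$ sets form a partition. The sign $(-1)^{\binom r2}$ is the one needed to reorder the last two products into $\prod_{i\in I}\alpha_{s,i}\beta_{s,i}$.
\end{proof}

\begin{definition}
The cover $\pi$ is \emph{transversal} for $\Delta$ if the following holds for every coarsening $w=(w_1,\ldots,w_k)$ of $\Delta$:
\begin{enumerate}
\item if $k<rg$, then $\AJ_w^{-1}(\xi)\cap\Conf_k(C)$ is empty;
\item if $k=rg$, then $\AJ_w$ is \'etale at every point of $\AJ_w^{-1}(\xi)\cap\Conf_k(C)$.
\end{enumerate}
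\end{definition}

The trivial cover is never transversal, as we see by taking $k=1$.

\begin{proposition}\label{prop-corr}
If $\pi$ is transversal for $\Delta$, then $E(\Delta,\pi)=|G|^{n-1}E_{\trop}(\Delta)$.
\end{proposition}
\begin{proof}
We use the Fulton--MacPherson compactification $C[m+n]$ of $\Conf_{m+n}(C)$, which has the following properties \cite{FM94}. It is smooth and projective and maps to $C^{m+n}$. Its boundary is a simple normal crossings divisor, with one component $D_I$ for each set $I$ of at least two labels. The diagonal on which two given points coincide pulls back to the sum of the $D_I$ such that $I$ contains both labels. The boundary strata correspond to our types. The stratum of a type lies on the divisors $D_I$ given by its bounded edges. It is isomorphic to $\Conf_k(C)\times\prod_V M_{0,\val V}$, where $k$ is the valence of the root and $V$ runs over the other vertices.

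Let $B\subset C[m+n]$ be the closed subscheme defined by $\AJ_\Delta(x)=\xi$, and let $B^\circ$ be its part outside the boundary. By lemma \ref{lem-abel}, $E(\Delta,\pi)$ is the number of points in a general fiber of
\[
e:B^\circ\to (T')^n/T',\qquad (x,p)\mapsto\big(\bar f(p_1),\ldots,\bar f(p_n)\big).
\]
It suffices to count the fibers over some nonempty classically open set.

We first describe the strata of $B$. On the stratum of a type, the equation of $B$ is $\AJ_w=\xi$, where $w$ is the tuple of directions at the root. After omitting the edges which contain no $x_i$, this tuple is a coarsening of $\Delta$. So by transversality $B$ meets only strata whose root has valence at least $rg$.

For a maximal type the stratum is $\Conf_{rg}(C)$. The fiber of $\AJ_w$ over $\xi$ misses the diagonals of $C^{rg}$, because these correspond to shorter coarsenings, and $\AJ_w$ is \'etale along this fiber. By lemma \ref{lem-degaj}, $B$ meets the stratum in exactly $\omega(w)$ points. At each of them $B$ is smooth, and local equations $t_I$ of the divisors $D_I$ are coordinates on $B$.

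Next we describe $e$ near an arbitrary point $b\in B$. Let $\chi$ be a character of $T'$, and let $B_0=\AJ_\Delta^{-1}(\xi)\subset C^m$. Since $\xi(\chi)=0$, the line bundle $\mathcal O(\sum\langle\chi,v_i\rangle x_i)$ on $B_0\times C$ is trivial locally on $B_0$. So locally on $B_0$ there is a rational function $F$ with this divisor, and
\[
\chi\big(\bar f(p_j)/\bar f(p_{j'})\big)=F(x,p_j)/F(x,p_{j'}).
\]
By the formula for the pull-back of a diagonal, $F(x,p_j)$ is a unit times $\prod_{I\ni p_j}t_I^{\langle\chi,v_I\rangle}$ near $b$. Therefore
\begin{equation}\label{eq-mon}
e=(\text{a holomorphic map to }(T')^n/T')\cdot\prod_I t_I^{u_I},
\end{equation}
where $I$ runs over the bounded edges of the type of $b$.

Let $\Log=-\log|\cdot|:(T')^n/T'\to(N^n/N)\otimes\RR$. Let $\mathcal P$ be the class of a configuration in general position. Consider a point $Q$ with $|\Log Q-\tau\mathcal P|<1$, where $\tau$ is large. As $B$ is compact, we can cover it by finitely many neighborhoods on which \eqref{eq-mon} holds and the first factor has bounded $\Log$. If the $u_I$ belonging to such a neighborhood do not span, it contains no preimage of $Q$. By remark \ref{rem-edges}, we are left with disjoint polydiscs around those points of maximal type for which $\det\ev\neq0$.

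On such a polydisc we can make the first factor of \eqref{eq-mon} constant by multiplying the $t_I$ with units. Then $e$ is the restriction of a translated isogeny of tori. Its degree is the absolute value of the determinant of the $u_I$ with respect to $(N')^n/N'$, that is, $|G|^{n-1}|\det\ev|$. If $\mathcal P=\sum l_Iu_I$ with all $l_I>0$, then all preimages of $Q$ under the isogeny lie in the polydisc for large $\tau$. Otherwise some $l_I$ is negative, and none of them does. Summing over the maximal types gives the claim.
\end{proof}

\section{The number of curves with symmetry}

We now want to find transversal covers. For surfaces, the main point is to exclude multiple covers of the image.

\begin{lemma}\label{lem-hurwitz}
Let $h\geq0$ and $\kappa,e_1,\ldots,e_s\geq2$. Consider the curves of genus $g$ which have a map of degree $\kappa$ to a curve $R$ of genus $h$ with the following property: there are distinct points $y_1,\ldots,y_s\in R$ such that all ramification indices over $y_j$ are divisible by $e_j$. These curves form a locus in $M_g$ of dimension at most
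\[
\mu=2g-2+(3-2\kappa)(h-1)+\sum_{j=1}^s\Big(1-\kappa+\frac{\kappa}{e_j}\Big).
\]
If $h\geq1$, then $\mu\leq2g-2<3g-3$.
\end{lemma}
\begin{proof}
By the Riemann--Hurwitz formula, the number $b$ of further branch points is at most $2g-2-\kappa(2h-2)-\sum_j(\kappa-\kappa/e_j)$. The curve $R$ with all its branch points is stable, as $g\geq2$. It depends on $3h-3+s+b$ parameters, and it determines the cover up to finitely many choices. For the last statement, note that $1-\kappa+\kappa/e_j\leq0$.
\end{proof}

\begin{lemma}\label{lem-zariski}
Let $r=2$, and let $w=(w_1,\ldots,w_k)$ be a degree. Assume that for general $\pi$, the morphism $\bar f$ of every map of degree $w$ is birational onto its image. Let $\pi$ be general, and let $x\in\Conf_k(C)$ satisfy $\AJ_w(x)=\xi$. Then $k\geq2g$. If $k=2g$, then $\AJ_w$ is \'etale at $x$.
\end{lemma}
\begin{proof}
Let $S$ be an irreducible variety which is \'etale over the moduli stack of $G$-covers. It is smooth of dimension $3g-3$. Let $Z\to S$ be the scheme of pairs $(\pi,x)$ with $x\in\Conf_k(C)$ and $\AJ_w(x)=\xi$. Let $\tilde Z\to Z$ be the $T'$-torsor of triples $(\pi,x,\bar f)$. We only have to consider the components of $\tilde Z$ which dominate $S$. Such a component $Y$ has dimension at least $3g-1$.

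The Zariski tangent space of $\tilde Z$ is the space of first order deformations of $(C,x,\bar f)$ with fixed contact orders. This is $H^0(C,\mathcal N)$, where $\mathcal N$ is the cokernel of
\[
d\log\bar f:K^{-1}(-x_1-\cdots-x_k)\to N\otimes\mathcal O_C.
\]
The sheaf $\mathcal N$ has rank $1$ and degree $2g-2+k$. Let $\mathcal N'$ be its quotient by torsion.

At a general point of $Y$, the tangent space of $Y_{\mathrm{red}}$ injects into $H^0(\mathcal N')$ (compare \cite{AC81}). Otherwise there would be a local vector field in the kernel, and the image of $\bar f$ would be constant along its integral curves. But $\bar f$ is birational and all $w_i$ are nonzero, so the image determines $(C,x,\bar f)$ up to finitely many choices.

Hence $h^0(\mathcal N')\geq3g-1>g$. So $\mathcal N'$ is nonspecial, and
\[
3g-1\leq\dim Y\leq \deg\mathcal N'+1-g\leq g-1+k.
\]
This gives $k\geq2g$. If $k=2g$, then $\mathcal N=\mathcal N'$ and $\dim Y=h^0(\mathcal N)=3g-1$. Thus every component of $Z$ dominating $S$ is generically reduced of dimension $3g-3$, and the general fiber of $Z\to S$ is finite and reduced.
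\end{proof}

\begin{lemma}\label{lem-birational}
Let $r=2$, let $\pi$ be general, and let $(x,f)$ be a map of degree $w=(w_1,\ldots,w_k)$, with $k\geq2$. Then $\bar f$ is birational onto its image in each of the following cases:
\begin{enumerate}
\item $G$ is not cyclic and $|G|>4$;
\item $g\geq3$, and no $w_i$ is a positive multiple of another one.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be the smooth projective model of the image, and assume that the induced map $\varphi:C\to R$ has degree $\kappa\geq2$. Since $\kappa$ is bounded in terms of $w$ and $G$, only finitely many loci as in lemma \ref{lem-hurwitz} occur. By that lemma $R=\PP^1$, and it suffices to find points $y_j$ for which $\mu<3g-3$.

(1) Pulling back $T\to T'$ gives a branched $G$-cover $\tilde R\to R$. Its normalized pull-back to $C$ is $\tilde C$. So $\tilde R$ is connected. Let $y_1,\ldots,y_s$ be its branch points and $e_1,\ldots,e_s$ the orders of the local monodromies. As $\pi$ is \'etale, all ramification indices of $\varphi$ over $y_j$ are divisible by $e_j$. We have
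\[
\mu=2g-2+(s-3)-\kappa\Big(s-2-\sum_j\frac1{e_j}\Big).
\]
The local monodromies generate $G$ and have product $1$. Since $G$ is not cyclic, $s\geq3$.

If $s=3$, then $\sum 1/e_j\leq1$. Otherwise $\tilde R$ would be rational, whereas every non-cyclic finite abelian subgroup of $\mathrm{PGL}_2(\CC)$ has order $4$. So $\mu\leq2g-2$.

Let $s\geq4$. The group $G$ is generated by two elements and $|G|>4$, so its exponent is greater than $2$. Hence at least two of the $e_j$ are at least $3$, and $\kappa\geq3$. It follows that
\[
\kappa\Big(s-2-\sum_j\frac1{e_j}\Big)\geq3\Big(\frac{s-2}2-\frac23\Big)=\frac{3s}2-5\geq s-3.
\]
Again $\mu\leq2g-2$.

(2) Every point of the fiber of $\varphi$ through $x_i$ is one of the $x_j$, and $w_j$ is then a positive multiple of $w_i$. So $\varphi$ is totally ramified at every $x_i$. We take $y_j=\varphi(x_j)$ and $e_j=\kappa$, and get
\[
\mu=2g-1+(k-2)(2-\kappa)\leq2g-1<3g-3.\qedhere
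\]
\end{proof}

\begin{theorem}\label{thm-sym}
We have
\[
E(\Delta,\pi)=|G|^{n-1}\cdot E_{\trop}(\Delta)
\]
in each of the following cases:
\begin{enumerate}
\item $r=2$, $\Delta$ is arbitrary, $G$ is not cyclic, $|G|>4$, and $\pi$ is general;
\item $r=2$, $g\geq3$, $\Delta$ is linearly general, $G$ is nontrivial, and $\pi$ is general;
\item $r$ and $\Delta$ are arbitrary, $\End(J)=\ZZ$, and $G$ is not contained in one of finitely many proper algebraic subgroups of $T$, which depend only on $C$ and $\Delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
By proposition \ref{prop-corr} we have to show that $\pi$ is transversal. Let $w=(w_1,\ldots,w_k)$ be a coarsening of $\Delta$ with $k\leq rg$.

For (1) and (2), assume that $\AJ_w(x)=\xi$ with $x\in\Conf_k(C)$. Delete the zero vectors from $w$, together with the corresponding points. As $\xi\neq0$, at least two vectors remain. In case (2), none of them is a positive multiple of another one. By lemmas \ref{lem-birational} and \ref{lem-zariski}, at least $2g$ vectors remain. So $k=2g$, nothing was deleted, and $\AJ_w$ is \'etale at $x$.

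For (3), let $X\subset J^r$ be the union of the images of the maps $\AJ_w$ with $k<rg$ and of the sets of critical values of those with $k=rg$. This is a proper closed subset, and $\pi$ is transversal if $\xi\notin X$. By M.\ Raynaud's theorem \cite{Ra83}, the Zariski closure of the set of torsion points of $X$ is a finite union of torsion translates of abelian subvarieties. Since $\End(J)=\ZZ$, each of these translates lies in the kernel of the evaluation map $\Hom(M,J)\to J$ at some nonzero $\chi\in M$. Finally, $\xi(\chi)=0$ means that $G\subset\ker\chi$.
\end{proof}

\begin{remark}
Covers as in (3) exist for every $\Delta$, already with $G$ cyclic. So $E_{\trop}(\Delta)$ does not depend on the position of the points.
\end{remark}

\begin{example}
Let $g=3$, and let $\Delta$ consist of $(-1,0)$, $(0,-1)$ and $(1,1)$, each taken twice. Then $n=2$. There are $8$ ways to split $\Delta$ into three pairs of independent vectors, so $\omega(\Delta)=3!\cdot8=48$. There is one tropical line through two points, and there are $4$ ways to choose the ends on which the points lie. Hence $E_{\trop}(\Delta)=192$. Let $G$ be the group of $3$-torsion points of $T$. Dividing by the $8$ labellings, we get $9\cdot192/8=216$ invariant plane curves of degree $18$ and genus $19$ through two points, with given normalization and given action of $G$ on it.
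\end{example}

\section{The number of curves without symmetry}

From now on $r=2$, $g\geq3$ and $m=2g$, so that $n=2$. The group $G$ is trivial and $C$ is general. We use two facts about such a curve. It is not hyperelliptic. Moreover, the vanishing orders of its differentials at a point are $0,\ldots,g-1$, except at $g^3-g$ Weierstrass points, where they are $0,\ldots,g-2,g$ (see for example \cite{Di85}).

The fiber of $\AJ_\Delta$ over $0$ contains the small diagonal $C_0\subset C^m$, and we have to determine how much $C_0$ contributes to the degree. Near $C_0$ the problem makes sense for complex contact orders. So let
\[
\mathcal V=\Big\{v\in(\CC^2)^m;\ \sum_i v_i=0\Big\}.
\]
We define linear generality for $v\in\mathcal V$ as before.

\begin{definition}\label{def-exc}
For $v\in\mathcal V$ and $z\in\CC^m$ put $q_j(z)=\sum_i z_i^jv_i\in\CC^2$. We call $v$ \emph{exceptional} if there is a $z$ whose entries are not all equal such that
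\begin{equation}\label{eq-exc}
q_1(z)=\cdots=q_{g-1}(z)=0,\qquad\det\big(q_g(z),q_{g+1}(z)\big)=0.
\end{equation}
\end{definition}

\begin{remark}
The system \eqref{eq-exc} is invariant under translating all $z_i$ by the same amount. After putting $z_m=0$, it consists of $2g-1$ homogeneous equations in $2g-1$ unknowns. So $v$ is exceptional if and only if their resultant vanishes.

If the $z_i$ are distinct, then \eqref{eq-exc} says that the rational curve $y\mapsto\prod_i(1-z_iy)^{v_i}$ is very singular at $y=0$: two independent linear combinations of its logarithmic coordinates vanish to orders at least $g$ and $g+2$.
\end{remark}

\begin{lemma}\label{lem-exc}
Let $v$ be linearly general, and let $z$ be as in definition \ref{def-exc}. Then the $z_i$ take at least $g+2$ distinct values. Furthermore, the exceptional $v$ form a proper closed subset of $\mathcal V$.
\end{lemma}
\begin{proof}
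Let $y_1,\ldots,y_k$ be the distinct values, and let $w_a$ be the sum of the $v_i$ with $z_i=y_a$. Then $\sum_a y_a^jw_a=0$ for $0\leq j\leq g-1$. If $2\leq k\leq g$, all $w_a$ vanish. If $k=g+1$, they are all parallel. Both cases contradict linear generality.

Now fix $z$ with at least $g+2$ distinct values. Then $v\mapsto(q_1(z),\ldots,q_{g+1}(z))$ is surjective on $\mathcal V$, so \eqref{eq-exc} has codimension $2g-1$ in $\mathcal V$. Up to translation and scaling, $z$ depends on only $2g-2$ parameters. So a general $v$ is not exceptional.
\end{proof}

For $c\in C$, choose a holomorphic coordinate $u_c$ near $c$ with values in the tangent line $K^{-1}_c$, such that $u_c(c)=0$, its derivative at $c$ is the identity, and it depends smoothly on $c$. The uniformization of $C$ by a disc provides such coordinates. Putting $c=x_m$ and $z_i=u_c(x_i)$, we identify a closed neighborhood $U_\varepsilon$ of $C_0$ with the bundle of balls of radius $\varepsilon$ in $(K^{-1})^{\oplus(m-1)}$. For $v\in\mathcal V$ and small $\varepsilon$ we have the holomorphic map
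\[
A_v:U_\varepsilon\to\CC^2\otimes H^0(K)^*,\qquad x\mapsto\sum_i v_i\otimes\int_{x_m}^{x_i}.
\]
If $v$ is integral, it lifts $\AJ_v$. If $A_v$ has no zeros on $\partial U_\varepsilon$, it has a well defined \emph{local degree} over $0$, namely its relative Euler number as a section of a trivial bundle.

\begin{proposition}\label{prop-const}
Assume that $v$ is not exceptional. For small $\varepsilon$, the map $A_v$ vanishes on $U_\varepsilon$ only along $C_0$, and its local degree is
\[
c_g=g!\,(g-1)!\,(g-1)(2g^2+g+1).
\]
\end{proposition}
\begin{proof}
Expand the integral from $c$ of a differential as $\sum_{j\geq1}a_ju_c^j$. The coefficient $a_j$ is a smooth map from the trivial bundle with fiber $H^0(K)$ to $K^j$. By our assumption on the vanishing orders, $(a_1,\ldots,a_{g-1})$ is surjective at every point. Its kernel is a holomorphic line bundle, which we write as $L^{-1}$. We have
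\[
\deg L=\sum_{j=1}^{g-1}j(2g-2)=g(g-1)^2.
\]
The restriction of $a_g$ to the kernel is a holomorphic section $W$ of $L\otimes K^g$, with simple zeros at the $g^3-g$ Weierstrass points. The restriction of $a_{g+1}$ is a smooth section $W'$ of $L\otimes K^{g+1}$, which does not vanish at these points.

Choose a smooth complement to the kernel. This identifies $H^0(K)^*$ with $K^{-1}\oplus\cdots\oplus K^{-(g-1)}\oplus L$, and the components of $A_v$ become
\begin{align*}
A_j&=q_j(z)+O(|z|^g)\qquad(1\leq j\leq g-1),\\
A_g&=W(c)\,q_g(z)+W'(c)\,q_{g+1}(z)+O(|z|^{g+2}).
\end{align*}

We first remove the error terms, by multiplying them with a parameter $\sigma\in[0,1]$. We claim that for small $\varepsilon$ there is no zero with $0<|z|\leq\varepsilon$, for any $\sigma$. Otherwise there is a sequence of zeros with $z=t\zeta$, $|\zeta|=1$ and $t\to0$. We can assume that $c$ and $\zeta$ converge, and we denote the limit of $\zeta$ by $\zeta_0$. Dividing $A_j$ by $t^j$ gives $q_j(\zeta_0)=0$ for $j<g$.

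Next, divide $A_g$ by $t^g(|W(c)|+t|W'(c)|)$. As $W$ and $W'$ have no common zero, this is at least a constant times $t^{g+1}$, so the error term tends to $0$. Along a subsequence we get
\[
\lambda\, q_g(\zeta_0)+\lambda'q_{g+1}(\zeta_0)=0\quad\text{with}\quad|\lambda|+|\lambda'|=1.
\]
The last entry of $\zeta_0$ is $0$ and $\zeta_0\neq0$. So $v$ is exceptional, a contradiction.

The local degree is therefore the relative Euler number of the section
\[
\big(q_1,\ldots,q_{g-1},\,Wq_g+W'q_{g+1}\big).
\]
This section is defined for arbitrary homogeneous maps $q_j:\CC^{2g-1}\to\CC^2$ of degree $j$. It vanishes only for $z=0$ as long as \eqref{eq-exc} has no nonzero solution. The tuples $(q_j)$ with this property form a Zariski open subset of a vector space, hence a connected set. So we may replace the $q_j$ by
\[
q_j=(z_{2j-1}^j,z_{2j}^j)\quad(j<g),\qquad q_g=(y^g,0),\qquad q_{g+1}=(0,y^{g+1}),
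\]
where $y=z_{2g-1}$.

The $j$-th power map multiplies the Thom class of a line bundle by $j$. So the first $g-1$ components contribute the factor $((g-1)!)^2$. What remains is the Euler number of the section $(Wy^g,W'y^{g+1})$ of $L\oplus L$ on the disc bundle of $K^{-1}$. The divisor of $Wy^g$ consists of $g$ times the zero section and of the fibers over the Weierstrass points. The second component has Euler number $\deg L$ on the zero section, and winding number $g+1$ on each of these fibers. Altogether we get
\[
((g-1)!)^2\Big(g\cdot g(g-1)^2+(g+1)(g^3-g)\Big)=c_g.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-jump}
Assume that $v$ is linearly general and exceptional, and that $A_v$ vanishes on $U_\varepsilon$ only along $C_0$. Then its local degree is greater than $c_g$.
\end{proposition}
\begin{proof}
Choose an open ball $\mathcal B\subset\mathcal V$ around $v$ such that $A_{v'}$ has no zeros on $\partial U_\varepsilon$ for $v'\in\mathcal B$. The local degree on $U_\varepsilon$ is then constant on $\mathcal B$. Put
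\[
\mathcal Z=\{(v',x)\in\mathcal B\times(U_\varepsilon\setminus C_0);\ A_{v'}(x)=0\}.
\]

We first show that $\mathcal Z$ is not empty. Let $z$ be as in definition \ref{def-exc}. If $q_g(z)=0$, let $c$ be a point which is not a Weierstrass point, and put $S=\{0,\ldots,g\}$. If $q_g(z)\neq0$, then $q_{g+1}(z)$ is a multiple of $q_g(z)$. Translating the $z_i$ by $a$ adds $(g+1)a\,q_g(z)$ to $q_{g+1}(z)$, so we can assume that $q_{g+1}(z)=0$. In this case let $c$ be a Weierstrass point, and put $S=\{0,\ldots,g-1,g+1\}$.

In both cases $q_j(z)=0$ for all $j\in S$. In a coordinate $u$ centered at $c$, the space spanned by the constants and the integrals of differentials has a basis $F_j=u^j+O(u^{j+1})$, $j\in S$. Let $x(t)$ be the point with $u(x_i(t))=tz_i$. It lies in $U_\varepsilon\setminus C_0$ for small $t\neq0$. For such $t$, the conditions $v'\in\mathcal V$ and $A_{v'}(x(t))=0$ are equivalent to the linear system
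\[
\sum_i t^{-j}F_j(tz_i)\,v_i'=0\qquad(j\in S).
\]
Its matrix extends to $t=0$, where it equals $(z_i^j)$. This matrix has full rank by lemma \ref{lem-exc}, and $v$ is a solution for $t=0$. Hence there are solutions $v'(t)$ which tend to $v$ as $t\to0$. So $\mathcal Z\neq\emptyset$.

Next we show that the fibers of $\mathcal Z\to\mathcal B$ are finite. The zero set of $A_{v'}$ is a compact analytic subset of $C^m$. So it suffices to see that $U_\varepsilon$ contains no complete irreducible curve other than $C_0$. On such a curve the holomorphic maps $\int_{x_m}^{x_i}$ are constant. Hence so are the classes $[x_i-x_m]\in J$, and one of them is nonzero. As $C$ is not hyperelliptic, a nonzero class $[x_i-x_m]$ determines both points. So $x_m$ is constant, and then all $x_i$ are constant, which is absurd.

The set $\mathcal Z$ is defined by $2g$ equations, so it has dimension at least $\dim\mathcal B$ at each point. Since the fibers are finite, its image contains a nonempty open subset of $\mathcal B$. By lemma \ref{lem-exc}, the image contains a point $v'$ which is not exceptional. By proposition \ref{prop-const}, the local degree of $A_{v'}$ on $U_\varepsilon$ is $c_g$ plus the sum of the multiplicities of its zeros outside $C_0$. There is at least one such zero, and the multiplicities are positive because $A_{v'}$ is holomorphic.
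\end{proof}

We can now put these statements together.

\begin{theorem}\label{thm-main}
Let $g\geq3$, and let $\Delta=(v_1,\ldots,v_{2g})$ be a linearly general degree in $\ZZ^2$. The number of curves of degree $\Delta$ through two general points whose normalization is a fixed general curve of genus $g$ satisfies
\[
E(\Delta)\leq2\Area(\Delta)\cdot\big(\omega(\Delta)-c_g\big).
\]
Equality holds if and only if $\Delta$ is not exceptional.
\end{theorem}
\begin{proof}
A point of $\AJ_\Delta^{-1}(0)\setminus C_0$ with $k$ distinct entries gives a map whose degree is a coarsening of $\Delta$ of length $k\geq2$. The vectors of this coarsening are nonzero, and none is a positive multiple of another one. By lemmas \ref{lem-birational}(2) and \ref{lem-zariski}, the map is birational onto its image, $k=2g$, and $\AJ_\Delta$ is \'etale at the point.

By lemma \ref{lem-degaj}, the number of such points is therefore $\omega(\Delta)$ minus the local degree of $A_\Delta$ on a small $U_\varepsilon$. By propositions \ref{prop-const} and \ref{prop-jump}, this local degree is at least $c_g$, with equality if and only if $\Delta$ is not exceptional.

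Each of these points gives a curve in $T$ up to translation. Its Newton polygon is, up to rotation, the polygon with edge vectors $v_i$. The number of its translates through two general points equals the number of its intersection points with a general translate, which is $2\Area(\Delta)$ by Bernstein's theorem. As $C$ has no automorphisms, different maps have different images.
\end{proof}

\section{Exceptional degrees}

It remains to see that exceptional degrees exist, and that they cannot be separated from the other degrees by walls of the kind which occur for rational tropical curves.

\begin{definition}
A \emph{wall function} is a nonzero function on $\mathcal V$ which is either a real linear combination of the coordinates of the $v_i$, or a real linear combination of the determinants $\det(v_i,v_j)$.

A function on the set of primitive degrees with $2g$ entries is \emph{piecewise quasi-polynomial} if there are finitely many wall functions and an integer $a\geq1$ with the following property: on each connected component of the real locus where none of the wall functions vanishes, and on each residue class modulo $a$, the function is given by a polynomial.
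\end{definition}

\begin{lemma}\label{lem-exist}
Let $g\geq3$. For any finite set of wall functions, there is a primitive exceptional degree at which none of them vanishes.
\end{lemma}
\begin{proof}
Let $X$ be the variety of triples $(z,\alpha,\beta)\in(\CC^m)^3$ such that the $z_i$ are distinct and
\[
\sum_i\alpha_iz_i^j=0\quad(0\leq j\leq g+1),\qquad\sum_i\beta_iz_i^j=0\quad(0\leq j\leq g-1).
\]
It is a vector bundle over the space of the $z$, hence irreducible. For every point of $X$, the tuple $v_i=(\alpha_i,\beta_i)$ is exceptional. As $g+1\leq m-2$, the vector with entries $\prod_{l\neq i}(z_i-z_l)^{-1}$ is a possible $\alpha$. So a general $\alpha$ has no zero entry.

We claim that the integral points with $\gcd(\alpha_i,\beta_i)=1$ for all $i$ are Zariski dense in $X$. Call $z\in\ZZ^m$ \emph{good} at a prime $p$ if there is an integral solution $\beta$ with no entry divisible by $p$. Assume that $z$ is good at all primes, and fix an integral $\alpha$ without zero entries. By the Chinese remainder theorem, the suitable $\beta$ then contain a coset of a sublattice of finite index. So it suffices to find a Zariski dense set of $z$ which are good at all primes. We have two criteria.
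\begin{enumerate}
\item Assume that $p>m$ and that the $z_i$ take at least $g+1$ values modulo $p$. Then the equations for $\beta$ stay independent modulo $p$, so their solutions lift to $\ZZ$. No entry vanishes on all solutions modulo $p$. As a vector space over $\mathbb F_p$ is not a union of $m<p$ hyperplanes, $z$ is good at $p$.
\item Fix distinct $z_1,\ldots,z_g$, and let $z_{g+i}$ be $p$-adically close to $z_i$ for $1\leq i\leq g$. The rational solution with $\beta_{g+1}=\cdots=\beta_m=1$ then has $\beta_1,\ldots,\beta_g$ close to $-1$. Clearing denominators, we see that $z$ is good at $p$.
\end{enumerate}
Choose any distinct integers $z_1,\ldots,z_g$. At the primes which are at most $m$ or divide one of their differences, impose the congruences from (2) on the remaining entries. Choose $z_{g+1}$ subject to these congruences. Criterion (1) now applies at all other primes, except at the finitely many where $z_{g+1}$ is congruent to one of $z_1,\ldots,z_g$. At those we require $z_{g+2}$ to have a new residue. At each step we have infinitely many choices, so the resulting $z$ are Zariski dense. This proves the claim.

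Let $Y\subset\mathcal V$ be the closure of the $\mathrm{SL}_2$-orbit of the image of $X$. It is irreducible, it consists of exceptional tuples, and it is invariant under $\mathrm{SL}_2\times S_m$. Since $\mathrm{SL}_2(\ZZ)$ preserves primitivity and is Zariski dense in $\mathrm{SL}_2$, the primitive degrees are Zariski dense in $Y$.

Let $\rho$ be the standard representation of $S_m$. The linear functions on $\mathcal V$ form the irreducible representation $\CC^2\otimes\rho$ of $\mathrm{SL}_2\times S_m$. The determinants span the irreducible representation $\Lambda^2\rho$. In each of the two, the functions vanishing on $Y$ form a subrepresentation. It is not the whole space, because $\alpha$ and $\beta$ are in general independent. So no wall function vanishes on $Y$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm-nogo}
For every $g\geq3$, the function $\Delta\mapsto E(\Delta)$ on primitive degrees with $2g$ entries is not piecewise quasi-polynomial.
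\end{theorem}
\begin{proof}
Assume the contrary. We may add the determinants $\det(v_I,v_{I'})$ from definition \ref{def-degree} to the wall functions. Let $\Delta_0$ be a degree as in lemma \ref{lem-exist}, and let $\Omega$ be the connected component containing it. This is an open cone of linearly general tuples. The cyclic order of the $v_i$ is constant on $\Omega$, so $\Area$ is a polynomial there.

The primitive degrees in $\Omega$ which are congruent to $\Delta_0$ modulo $a$ have positive density, by the usual sieve. Indeed, at primes dividing $a$ there is no further condition. At every other prime some residue class is allowed, for example $v_i=((-1)^i,0)$. Finally, the proportion of tuples in which some $v_i$ is nonzero and divisible by $p$ is uniformly $O(p^{-2})$.

By lemma \ref{lem-exc}, the non-exceptional ones among these degrees are Zariski dense in $\mathcal V$. By theorem \ref{thm-main}, the polynomial which gives $E$ on this residue class in $\Omega$ must therefore be $2\Area\cdot(\omega-c_g)$. By the same theorem, $E(\Delta_0)$ is smaller than the value of this polynomial at $\Delta_0$.
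\end{proof}

Note that the drop disappears as soon as there is any symmetry. For the same degree $\Delta_0$ and every nontrivial $G$, the tropical formula holds by theorem \ref{thm-sym}(2).

\begin{example}
For $g=3$ we have $c_3=528$. The primitive degree
\[
\Delta=\big((-35,2),\,(160,-7),\,(-280,9),\,(224,-5),\,(-70,1),\,(1,0)\big)
\]
is exceptional. Indeed, for $z=(0,1,2,3,4,8)$ we find that $q_1=q_2=0$ and that the first coordinates of $q_3$ and $q_4$ vanish. It is also linearly general: among the sums $v_I$ with $\emptyset\neq I\subset\{1,\ldots,5\}$, only $v_{\{1,5\}}$ and $v_{\{3,5\}}$ are parallel, and these two sets are not disjoint. So on the toric surface of this hexagon we have $E(\Delta)<2\Area(\Delta)\cdot(\omega(\Delta)-528)$.
\end{example}

\begin{example}
The proof of proposition \ref{prop-const} also works for $g=2$ and gives $c_2=22$. We can check this value directly. The degree
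\[
\Delta=\big((0,1),\,(-1,0),\,(-1,-2),\,(2,1)\big)
\]
is not exceptional, and $\omega(\Delta)=2\cdot(9+1+16)=52$. Its polygon and the triangles of its coarsenings have at most one interior lattice point, and any map of one of these degrees would be birational. So every point of $\AJ_\Delta^{-1}(0)\setminus C_0$ has exactly two distinct entries. The only non-primitive proper partial sums are $\pm(2,2)$. Hence these points are given by $x_1=x_4$ and $x_2=x_3$, where $x_1$ and $x_2$ are distinct Weierstrass points. There are $30$ of them, in agreement with $52-22=30$.
\end{example}

\end{document}
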